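\documentclass[a4paper,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\g{\gamma}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\tau}
\def\k{\kappa}
\def\G{\Gamma}
\def\O{\Omega}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\cE{\mathcal{E}}
\def\cB{\mathcal{B}}
\def\RS{\mathrm{RS}}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Limsup}{Limsup}
\DeclareMathOperator{\Liminf}{Liminf}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\dist}{dist}

\title{Exact Retrieval Boundary of Restricted Boltzmann Machines and Generalised Hopfield Networks near the Gaussian Limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Replica symmetric theory predicts that a Restricted Boltzmann Machine with weights $\sqrt{1-\d^2}\,g+\d\varepsilon$, where $g$ is Gaussian and $\varepsilon$ is Boolean, retrieves extensively many patterns for every $\d>0$. We prove this prediction, for Boolean and for soft units, and we determine exactly how retrieval is lost as $\d\to0$. The relevant loads are of order $\d^8$. On this scale the Mattis magnetisations obey a quenched large deviation principle, governed by a spherical spin glass with a quartic anisotropy, which gives sharp thresholds for metastable and for equilibrium retrieval. For Gaussian hidden units, or at zero temperature, the thresholds are explicit and include full replica symmetry breaking. The zero temperature capacity is asymptotically $\frac4{243}\max_\theta(\sin^3\theta/\theta)\,\d^8$, about $8\%$ above the replica symmetric value. For Boolean visible and Gaussian hidden units the limiting retrieval line is strictly monotone in the temperature, although its replica symmetric approximation is reentrant.
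\end{abstract}

\maketitle

\section{Introduction}

The statistical mechanics of associative memory began with the model of Hopfield \cite{hop} and its analysis by Amit, Gutfreund and Sompolinsky \cite{ags}. Their phase diagram contains two retrieval lines. Below a first value of the load, the storage capacity, the stored patterns are metastable. Below a second and smaller one they dominate the Gibbs measure. Both lines were computed for Boolean patterns and under the assumption of replica symmetry (RS).

The weights of Restricted Boltzmann Machines (RBMs), on the other hand, are real numbers. Barra, Genovese, Sollich and Tantari \cite{BGST} therefore let the weights and the units vary between Boolean and Gaussian laws. From the RS equations they concluded that retrieval at extensive load survives along the whole interpolation of the weights, except at its Gaussian end. Their calculation does not prove that the retrieval phase exists. Nor does it locate its boundary at low temperature, where replica symmetry breaking (RSB) is expected and where RS retrieval lines are known to bend backwards.

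In this paper we prove that the retrieval phase exists for every non-Gaussian member of that family. We then compute its boundary to leading order near the Gaussian end, with no assumption on replica symmetry.

\subsection{Restricted Boltzmann Machines and Retrieval}

Let $\mathcal D(\O)$ be the law of $\sqrt\O\, g+\sqrt{1-\O}\,\varepsilon$, where $g$ is a standard Gaussian and $\varepsilon$ an independent uniform sign. The machine has $N$ visible units $\s_i\sim\mathcal D(\O_\s)$ and $p$ hidden units $\t_\mu\sim\mathcal D(\O_\t)$, with $p/N\to\a>0$. Its partition function and Mattis magnetisations are
\be
Z_N=\E_{\s,\t}\exp\Big(\sqrt{\frac\b N}\sum_{i,\mu}\xi_i^\mu\s_i\t_\mu\Big),\qquad m_\mu=\frac1N\sum_i\xi_i^\mu\s_i,
\ee
and $G_N$ is its Gibbs measure. Our $\a$ and $\b=1/T$ are the quantities $\a/(1-\a)$ and $\b(1-\a)$ of \cite{BGST}. The weights are independent copies of
\be
\xi=\sqrt{1-\d^2}\,g+\d\zeta,\qquad \d\in[0,1],
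\ee
where $\zeta$ is any fixed bounded variable, independent of $g$, with mean zero and variance one. We put $\k=3-\E\zeta^4$. The family of \cite{BGST} is $\zeta=\pm1$, for which $\k=2$.

We assume $\O_\s\O_\t<T<\O_\t$. This is the whole range of positive temperatures in which the low-load model is well defined and magnetised \cite{BGST}. For a set $A$ of visible configurations let
\[
F_N=\tfrac1N\ln Z_N,\qquad L_N(A)=\tfrac1N\ln G_N(A).
\]
When $\O_\s=0<\O_\t$ we also allow $T=0$, and then we set
\[
F_N=\max_\s\tfrac12|m|^2,\qquad L_N(A)=\max_{\s\in A}\tfrac12|m|^2-F_N .
\]
The priors and the temperature enter only through
\be
u(h)=\frac{\O_\s h^2}2+\ln\cosh\big(\sqrt{1-\O_\s}\,h\big),\qquad B=\b\O_\t,\qquad b_0=\frac{\sqrt{1-\O_\t}}{\O_\t\sqrt\b}.
\ee
At $T=0$ these are replaced by $u(h)=|h|$, $B=1$ and $b_0=0$.

Throughout, $|\cdot|$ is the Euclidean norm and $Z,Z'$ are independent standard Gaussians. We write w.h.p.\ for ``with probability tending to one as $N\to\infty$, at fixed $\a$ and $\d$''. Constants $c,C>0$ may depend on $T$, $\O_\s$, $\O_\t$ and the law of $\zeta$, but not on $N$, $\a$ or $\d$.

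\subsection{Model near the Gaussian Limit and Rate Function}\label{ss:rate}

The function $w(t)=\E u(\sqrt tZ)-t/(2B)$ has a unique maximiser $r^2>0$ (see Section \ref{s:land}), and $m_*=r/B$ is the low-load magnetisation for Gaussian patterns. With $Z_q=qZ+\sqrt{1-q^2}Z'$ we define
\be\label{eq:Gamma}
\G(q)=\operatorname{Cov}\big(u(rZ),u(rZ_q)\big),\qquad \g=-\frac{r^4}{24}\,\E u''''(rZ),\qquad b=rb_0 .
\ee
At $T=0$ the derivative is meant in the sense of distributions. Closed forms are given in \eqref{eq:explicit}, and they show that $\g>0$. Let $H_s$ be the centred Gaussian field on the unit sphere $S^{p-1}$ with covariance $p^{-1}\G(s+(1-s)\,y\cdot y')$. Its ground state
\be\label{eq:E}
\cE(s)=\lim_{p\to\infty}\E\max_{y\in S^{p-1}}\Big[H_s(y)+b\sqrt{\frac{1-s}p}\,\|y\|_1\Big],\qquad s\in[0,1],
\ee
exists, is continuous and is strictly decreasing (Appendix \ref{app:sph}).

By the \emph{scaling limit} we mean that first $N\to\infty$, and then $\a,\d\to0$ in such a way that $\d^4/\sqrt\a$ has a finite limit. We put
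\be\label{eq:lambda}
\l=\k\g\lim\frac{\d^4}{\sqrt\a},\qquad \l_+=\max(\l,0).
\ee
For a random quantity $Y_N$, the statement $\Limsup Y_N\le y$ means the following: for every $y'>y$, and all $(\a,\d)$ far enough along the scaling limit, $Y_N\le y'$ w.h.p. The symbols $\Liminf$ and $\Lim$ are defined accordingly. Finally, for $s\in[0,1]$ and for $z$ in the closed unit ball of $\R^\ell$, let
\be\label{eq:Psi}
U(s)=\l_+s^2+\cE(s),\qquad \Psi(z)=\l\|z\|_4^4+\max_{0\le t\le1-|z|^2}\big[\l_+t^2+\cE(|z|^2+t)\big].
\ee
The rate function is $J=\max U-\Psi$ on the ball and $J=+\infty$ outside it.

\begin{theorem}\label{th:ldp}
In the scaling limit
\be\label{eq:free}
\Lim\ \a^{-1/2}\big(F_N-w(r^2)\big)=\max U .
\ee
Moreover, fix $\ell\ge1$ and let $\hat m=(m_1,\dots,m_\ell)/m_*$. For every closed $F\subset\R^\ell$ and every open $O\subset\R^\ell$,
\be\label{eq:ldp}
\Limsup\ \a^{-1/2}L_N(\hat m\in F)\le-\inf_FJ,\qquad \Liminf\ \a^{-1/2}L_N(\hat m\in O)\ge-\inf_OJ .
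\ee
\end{theorem}

The proof is in Appendix \ref{app:ldp}. The quartic term in \eqref{eq:Psi} is the reward for aligning with a pattern. The term $\cE$ is the energy gained from the non-condensed patterns, which decreases as weight is moved onto the condensed ones. The variable $t$ accounts for the possible condensation of a pattern other than the first $\ell$.

\subsection{Summary and Further Comments}

In Section \ref{s:land} we reduce the Gibbs measure to a random landscape on the hidden layer. In Section \ref{s:robust} we take $\zeta=\pm1$ and any $\d\in(0,1]$, and we prove equilibrium retrieval for $\a\le c\d^8$ (Theorem \ref{th:robust}). This establishes the retrieval phase predicted in \cite{BGST}, for all the priors and temperatures above.

In Section \ref{s:sharp} we deduce from Theorem \ref{th:ldp} that for $\k>0$ there are two sharp lines, $\a\simeq A_M\d^8$ for metastable retrieval and $\a\simeq A_F\d^8$ for equilibrium retrieval (Theorem \ref{th:thr}). For $\k\le0$ there is no retrieval in the scaling limit. When $\O_\t=1$ or $T=0$ we compute both constants (Theorem \ref{th:exact}). The RS value of $A_F$ is too small at every temperature, and the RS value of $A_M$ is too small below a certain temperature. For Boolean visible units we also prove that RSB removes the reentrance (Theorem \ref{th:mono}).

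Much has been proved since \cite{BGST}, mostly at the two ends of the interpolation. For Boolean patterns the free energy converges \cite{BD} and is given by a Parisi-type formula \cite{ABC}. For Gaussian patterns a variational formula is announced in \cite{CCM}, where equilibrium retrieval is also excluded by rotation invariance. The high-temperature phase of generalised Hopfield models is treated in \cite{CL}, and the effect of the tail of the hidden prior on the local minima of the energy in \cite{Gen}. We use none of these results.

Precise information on the retrieval line has come from replica calculations and numerics. The reentrance of the RS line was noticed in \cite{NC} and studied with one and two steps of RSB in \cite{SK}. A numerical solution of the formula of \cite{ABC} finds no reentrance within its uncertainty \cite{AF}. An RS capacity that vanishes in the Gaussian limit was also obtained, for a different interpolation, in \cite{LPR}. We know of no earlier closed formula for a Hopfield retrieval line in a phase with full RSB, and of no earlier proof that RSB removes the reentrance.

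Several of our tools are borrowed. The study of the hidden-layer landscape at small load follows Bovier, Gayrard and Picco \cite{BGP}, and the description of memories by barriers goes back to Newman \cite{New}. The Gaussian comparison is Lindeberg's method for a smoothed maximum, as in \cite{Cha,CCK}. A spin glass ground state arises in a similar way as the second-order term for cuts of random graphs of large degree \cite{DMS}. Restrictions of spherical models to bands were developed by Subag \cite{Sub}. The one deep result that we use is the formula for spherical ground states \cite{CS,JT}, which is stated in Appendix \ref{app:sph}.

\section{The landscape of the hidden layer}\label{s:land}

We begin with a representation of $u$. The density $\frac12\cosh^{-2}$ has Fourier transform $\prod_{j\ge1}(1+k^2/4j^2)^{-1}$. It is therefore the density of $\sqrt VZ$, where $V=\sum_jE_j/(2j^2)$ and the $E_j$ are independent standard exponentials \cite{AM}. Put $\omega=\sqrt{1-\O_\s}$ and $V_\s=V/\omega^2$, with $V_\s=0$ at $T=0$. Integrating twice gives
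\be\label{eq:mix}
u(h)=\tfrac12\O_\s h^2+\omega\,\E\big|h+\sqrt{V_\s}Z\big|+\text{const}.
\ee
For $v\ge0$ and $t>0$ direct differentiation gives
\[
\frac{d^2}{dt^2}\E\big|\sqrt t+\sqrt vZ\big|=-\frac1{\sqrt{8\pi}}\int_0^{1/\sqrt v}y^2e^{-ty^2/2}\,dy .
\]
Hence $t\mapsto\E u(\sqrt t+\sqrt vZ)$ is concave on $[0,\infty)$, and for every $K$
\be\label{eq:conc}
\frac{d^2}{dt^2}\E u\big(\sqrt t+\sqrt vZ\big)\le-c_K<0\qquad(0<t\le K,\ 0\le v\le K).
\ee

It follows that $w_\d(t)=\E u(\sqrt t\,\xi)-t/(2B)$ is strongly concave on bounded intervals, uniformly in $\d\in[0,1]$. Its slope at zero is $(1-1/B)/2>0$, or $+\infty$ at $T=0$, and its slope at infinity is $(\O_\s-1/B)/2<0$. So $w_\d$ has a unique maximiser $r_\d^2$, and by continuity $c\le r_\d\le C$. The number $m_\d=r_\d/B$ is the positive solution of the low-load equation $m=\E\,\xi u'(Bm\xi)$. In particular $w_0=w$ and $r_0=r$.

Let $a=r/\sqrt{r^2+V_\s}$ and let $a'$ be an independent copy of $a$. From \eqref{eq:mix} and $\G'(q)=r^2\E u'(rZ)u'(rZ_q)$ we get
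\be\label{eq:explicit}
\G'(q)=r^2\Big[\Big(\O_\s^2r^2+2\O_\s\omega r\sqrt{\tfrac2\pi}\,\E a\Big)q+\frac{2\omega^2}\pi\,\E\arcsin(qaa')\Big],\qquad \g=\frac{\omega r}{24}\sqrt{\frac2\pi}\,\E a^3 .
\ee
Thus $\G$ is an even power series with positive coefficients, and $\G'(1)<\infty$.

Now write $\xi_i=(\xi_i^\mu)_{\mu\le p}$ and define, for $x\in\R^p$,
\be
\Phi(x)=\frac1N\sum_iu(\xi_i\cdot x)-\frac{|x|^2}{2B}+\frac{b_0\|x\|_1}{\sqrt N},\qquad \Phi^*=\max\Phi\ge0 .
\ee
From here on $\a$ is smaller than a suitable constant. Let $\Xi$ be the $N\times p$ matrix of weights. By the Bai--Yin theorem \cite{BY}, w.h.p.\ $\|N^{-1}\Xi^{\mathsf T}\Xi-I\|\le3\sqrt\a$. We have $u(h)\le\O_\s h^2/2+|h|$, $|u'(h)|\le1+|h|$ and $\O_\s<1/B$. So there is a constant $R\ge2+\sup_\d r_\d$ such that, w.h.p.,
\be\label{eq:coer}
\Phi(x)\le-2-c|x|^2\ \text{ outside }\cB=\{|x|\le R\},\qquad \Phi\text{ is $C$-Lipschitz on }2\cB .
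\ee
We denote by $A^\eta$ the closed $\eta$-neighbourhood of $A$ in the sup norm.

\begin{lemma}\label{l:lap}
Let $\epsilon_\a=C\a\ln(1/\a)$. W.h.p.\ $|F_N-\Phi^*|\le\epsilon_\a$. Moreover, for all $\eta\in[\a^{1/4},1]$, all Borel $A\subset\R^p$ and all $x_0$ with $\Phi(x_0)\ge\Phi^*-c\eta^2$,
\begin{align}
L_N(Bm\in A)&\le\max\Big\{\sup_{A^\eta}\Phi-\Phi^*,-1\Big\}+\epsilon_\a,\label{eq:up}\\
L_N(\|Bm-x_0\|_\infty\le\eta)&\ge\Phi(x_0)-\Phi^*-\epsilon_\a.\label{eq:low}
\end{align}
\end{lemma}

\begin{proof}
At $T=0$ we have $\Phi(x)=\max_\s\frac12\big(|m|^2-|x-m|^2\big)$. Hence $F_N=\Phi^*$ and $\frac12|m|^2\le\Phi(m)$, which gives \eqref{eq:up}. The maximising $\s$ at $x_0$ satisfies $\frac12|m|^2\ge\Phi(x_0)$ and $\frac12|x_0-m|^2\le\Phi^*-\Phi(x_0)$, which gives \eqref{eq:low}.

For $T>0$ put $x=\sqrt{\b/N}\,\t$ and integrate out $\s$. Since $|h|-\ln2\le\ln\cosh h\le|h|$, the resulting weight of $x$ is $N^{p/2}e^{N\Phi(x)+O(p)}dx$. Let $v_p$ be the volume of the unit ball, so that $N^{p/2}v_p=e^{O(N\a\ln(1/\a))}$. By \eqref{eq:coer}, enlarging $R$ if necessary,
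\[
\int_Ae^{N\Phi}\le v_p\big(R^pe^{N\sup_A\Phi}+e^{-N}\big),\qquad \int_{|x-x_0|\le\a}e^{N\Phi}\ge v_p\,\a^pe^{N\Phi(x_0)-CN\a}\quad(x_0\in\cB).
\]
This proves the estimate on $F_N$. It also proves \eqref{eq:up} and \eqref{eq:low} for the events $\{x\in A^\eta\}$ and $\{|x-x_0|\le\a\}$ respectively.

Given $\s$, each $x_\mu$ is a mixture of two Gaussians with variance $B/N$ and means $Bm_\mu+O(N^{-1/2})$. So for large $N$
\[
G_N\big(\|x-Bm\|_\infty>\eta/2\,\big|\,\s\big)\le2p\,e^{-N\eta^2/(32B)} .
\]
Thus $G_N(Bm\in A)\le2G_N(x\in A^\eta)$, which gives \eqref{eq:up}. The same error is negligible compared with $G_N(|x-x_0|\le\a)$, because $\epsilon_\a\ll\eta^2$ and the constant $c$ may be taken to be $1/(100B)$. This gives \eqref{eq:low}.
\end{proof}

We split the random part of $\Phi$ into its mean and its fluctuation:
\be\label{eq:split}
\frac1N\sum_iu(\xi_i\cdot x)=M(x)+\sqrt{\frac pN}\,X(x),\qquad M(x)=\E u(\xi_1\cdot x).
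\ee

\begin{lemma}\label{l:fluct}
For every non-empty $A\subset\cB$ and every bounded function $v$ on $A$, $\Var\sup_A(v+X)\le C/p$. Moreover $\sup_\cB X\le C$ w.h.p.
\end{lemma}

\begin{proof}
The supremum is a convex function of $\Xi$. Its squared gradient is at most
\[
(Np)^{-1}R^2\sup_{x\in\cB}\sum_iu'(\xi_i\cdot x)^2\le C\,\frac{N+\|\Xi\|^2}{Np},
\]
and $\E\|\Xi\|^2\le CN$. We apply the Gaussian Poincar\'e inequality to the variables $g$ and the convex Poincar\'e inequality to the bounded variables $\zeta$ \cite[Ch.~3]{BLM}. Adding the two bounds gives the first claim.

For the second claim, the quadratic part of $u$ contributes at most $C$ to $X$ by the Bai--Yin bound. The rest of $u$ is convex and $1$-Lipschitz. By symmetrisation and contraction \cite[Ch.~11]{BLM}, the supremum of its contribution has mean at most $2R(Np)^{-1/2}\E|\sum_i\varepsilon_i\xi_i|\le2R$. Its variance is $O(1/p)$ by the argument above.
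\end{proof}

\section{Transition to retrieval I: all non-Gaussian interpolations}\label{s:robust}

Here $\zeta=\pm1$ and $\d$ is arbitrary. Let $\mathbf e_\mu$ be the coordinate vectors of $\R^p$.

\begin{theorem}\label{th:robust}
There are $c,C>0$ such that, for all $\d\in(0,1]$ and $0<\a\le c\d^8$, the $2p$ sets
\[
\mathcal R_\mu^\pm=\big\{\s:\ \|m\mp m_\d\mathbf e_\mu\|_\infty\le C(\a/\d^8)^{1/4}\big\}
\]
are disjoint, and w.h.p.\ the complement $\mathcal N$ of their union satisfies $L_N(\mathcal N)\le L_N(\mathcal R_1^+)-\sqrt\a$.
\end{theorem}

So at $T>0$ the Gibbs measure is carried by states that retrieve a single pattern, up to a mass $e^{-N\sqrt\a}$. The same exponential factor separates the state of any given pattern from all non-retrieval configurations. The exponent $8$ cannot be improved, as we shall see in Section \ref{s:sharp}.

\begin{proof}
Fix $x\in\cB\setminus\{0\}$. Let $S=\sum_\mu\varepsilon_\mu x_\mu$ and $Y=S^2-|x|^2$, and put $\tilde u(t)=\E u(\sqrt t+\sqrt{1-\d^2}\,|x|Z)$. Then $M(x)=\E\tilde u(\d^2S^2)$ and $M(|x|\mathbf e_1)=\tilde u(\d^2|x|^2)$. Since $\E Y=0$, concavity and \eqref{eq:conc} with $K=324R^2$ give
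\[
M(|x|\mathbf e_1)-M(x)\ge c\,\d^4\,\E\big[Y^2\mathbf 1_{S^2\le K}\big].
\]
The variable $Y$ is a multilinear polynomial of degree two in the signs, so $\E Y^4\le81(\E Y^2)^2$ by Bonami's inequality \cite[Ch.~5]{BLM}. Also $\mathbb P(S^2>K)\le1/324$. By Cauchy--Schwarz the last expectation is therefore at least
\[
\tfrac12\E Y^2=|x|^4-\|x\|_4^4\ge|x|^3\big(|x|-\|x\|_\infty\big).
\]
Put $\Phi_0(x)=M(x)-|x|^2/(2B)$ and $\mathcal P=\{\pm r_\d\mathbf e_\mu:\mu\le p\}$. Using also the strong concavity of $w_\d$, we obtain
\be\label{eq:gap}
w_\d(r_\d^2)-\Phi_0(x)\ge c\,(|x|^2-r_\d^2)^2+c\,\d^4|x|^3\big(|x|-\|x\|_\infty\big)\ge c\,\d^4\dist(x,\mathcal P)^2 .
\ee
The last step follows from $\dist(x,\mathcal P)^2=(|x|-r_\d)^2+2r_\d(|x|-\|x\|_\infty)$, by treating $|x|<r_\d/2$ and $|x|\ge r_\d/2$ separately.

By Lemma \ref{l:fluct} and $\|x\|_1\le\sqrt p\,|x|$, w.h.p.\ $\Phi\le\Phi_0+C\sqrt\a$ on $\cB$. By the law of large numbers, w.h.p.\ $\Phi(r_\d\mathbf e_1)\ge w_\d(r_\d^2)-\sqrt\a$. Hence $\Phi^*-\Phi(r_\d\mathbf e_1)\le C\sqrt\a$.

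Take $\eta=K_1(\a/\d^8)^{1/4}$ with $K_1$ a large constant. Then \eqref{eq:low} applies at $x_0=r_\d\mathbf e_1$ and gives $L_N(\|Bm-x_0\|_\infty\le\eta)\ge-C\sqrt\a$. Let $A$ be the set of points at sup distance more than $2\eta$ from $\mathcal P$. By \eqref{eq:up} and \eqref{eq:gap}, $L_N(Bm\in A)\le-(cK_1^2-C)\sqrt\a$. We first choose $K_1$ large, and then $\a/\d^8$ so small that $2\eta<\min(1,r_\d/2)$.
\end{proof}

\section{Transition to retrieval II: nearly Gaussian patterns}\label{s:sharp}

We return to a general $\zeta$ and work in the scaling limit. The phase diagram is fixed by the two numbers
\be
\l_M=\inf_{0\le s<s'\le1}\frac{\cE(s)-\cE(s')}{s'^2-s^2},\qquad \l_F=\inf_{0<s\le1}\frac{\cE(0)-\cE(s)}{s^2}.
\ee
Lemma \ref{l:E} gives $\cE(s)-\cE(s')\ge c(s'-s)$, so that $0<\l_M\le\l_F<\infty$.

\begin{theorem}\label{th:thr}
(i) Take $\ell=1$. If $\l<\l_M$, then $J$ is strictly increasing on $[0,1]$. If $\l>\l_M$, there are $0<z<z'\le1$ with $J(z)>J(z')$.

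(ii) Let $\mathcal S$ be the set of maximisers of $U$. Then $\mathcal S=\{0\}$ if $\l<\l_F$, and $0\notin\mathcal S$ if $\l>\l_F$. For $\eta>0$ let $\mathcal A_\eta$ be the event that the largest of the numbers $(m_\mu/m_*)^2$, $\mu\le p$, lies within $\eta$ of $\mathcal S$ and that all the others are at most $\eta$. Then $\Limsup\a^{-1/2}L_N(\mathcal A_\eta^c)<0$.
\end{theorem}

By \eqref{eq:ldp}, part (i) says that a barrier of height of order $N\sqrt\a$ separates a magnetised state from $m_1=0$ when $\l>\l_M$, and that there is no such barrier when $\l<\l_M$. No constraint is imposed on the other magnetisations. Part (ii) says that in equilibrium exactly one pattern is retrieved when $\l>\l_F$, and none when $\l<\l_F$. For $\k>0$, by \eqref{eq:lambda}, the two transitions take place at
\be\label{eq:lines}
\a\simeq A_M\d^8,\quad A_M=\Big(\frac{\k\g}{\l_M}\Big)^2,\qquad\text{and}\qquad \a\simeq A_F\d^8,\quad A_F=\Big(\frac{\k\g}{\l_F}\Big)^2 .
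\ee
For $\k\le0$ we have $\l\le0$, and neither transition occurs. Retrieval near the Gaussian limit thus depends on the sign of the fourth cumulant of the weights.

\begin{proof}
(i) Write $W(s)=\Psi(\sqrt s)$. For $\l\le0$ we have $W(s)=\l s^2+\cE(s)$, which is strictly decreasing. Let $0<\l<\l_M$ and $s<s'$, and let $t$ be optimal in \eqref{eq:Psi} for $s'$. The same $t$ is admissible for $s$, so
\[
W(s)-W(s')\ge-\l(s'^2-s^2)+\l_M\big[(s'+t)^2-(s+t)^2\big]\ge(\l_M-\l)(s'^2-s^2)>0 .
\]
If $\l>\l_M$, there are $s<s'$ with $U(s)<U(s')$. By continuity we may take $s>0$, and we may take $s'$ to be a maximiser of $U$ on $[s,1]$. The identity $W(s)=\max_t[U(s+t)-2\l st]$, used at $s$ and at $s'$, then gives $W(s)<U(s')=W(s')$.

(ii) The statements about $\mathcal S$ follow from the definition of $\l_F$. For the rest we use the field $K_\l$ of \eqref{eq:K} and the error $\Delta_n$ of Lemma \ref{l:band}. Given $y\in S^{p-1}$, let $s_1\ge s_2\ge\dots$ be its ordered squared coordinates and let $s=s_1+\dots+s_n$. Then $\|y\|_4^4\le s_1s+1/n\le s^2-(s-s_1)^2+1/n$, and so
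\[
K_\l(y)\le U(s)-\l_+(s-s_1)^2+\l_+/n+\Delta_n .
\]
Suppose that $\dist(s_1,\mathcal S)\ge\eta/2$ or $s_2\ge\eta/2$. Then $U(s)-\l_+(s-s_1)^2\le\max U-c(\eta)$, with $c(\eta)>0$ independent of $n\ge2$. For $\l\le0$ this holds because $\mathcal S=\{0\}$ and $s\ge\eta/2$. We now take $n$ large and apply Lemma \ref{l:red} to the set of such $y$. The claim follows from \eqref{eq:Phistar} and from \eqref{eq:up} with a sufficiently small neighbourhood.
\end{proof}

\subsection{Gaussian hidden layer}

If $\O_\t=1$, or if $T=0$, then $b=0$ and the ground state $\cE$ can be computed. For $0<s<1$ the function $t\mapsto\G'(t)-(t-s)\G''(t)$ is positive at $t=s$ and strictly decreasing on $(s,1)$. Let $t(s)$ be its zero, with $t(s)=1$ if there is none, and let $t(0)=0$. In Appendix \ref{app:sph} we prove that
\be\label{eq:Eexp}
\cE(s)=\sqrt{(t-s)\G'(t)}+\int_t^1\sqrt{\G''(q)}\,dq,\qquad t=t(s).
\ee
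The integral is the contribution of full RSB on the overlaps $[t,1]$. The RS approximation consists in setting $t=1$, that is, in using $\cE^\RS(s)=\sqrt{(1-s)\G'(1)}$. We denote by $A_M^\RS$ and $A_F^\RS$ the constants obtained from $\cE^\RS$.

\begin{theorem}\label{th:exact}
Let $b=0$ and $\k>0$. Then $A_F$ is given by \eqref{eq:lines} and \eqref{eq:Eexp}, and
\be\label{eq:AM}
A_M=\frac{64}{27}\,\k^2\g^2\max_{0<t\le1}\frac{t^3}{\G'(t)} .
\ee
We have $A_M\ge A_M^\RS$, with equality if and only if $\G''(1)\le3\G'(1)$. At every temperature $A_F>A_F^\RS$.
\end{theorem}

\begin{proof}
The partial derivative in $t$ of the right side of \eqref{eq:Eexp} vanishes when $\G'(t)=(t-s)\G''(t)$. Also $t(s)$ minimises $\G'(t)/(t-s)$ on $(s,1]$. Hence
\be\label{eq:slope}
-\cE'(s)=\frac12\min_{s<t\le1}\sqrt{\frac{\G'(t)}{t-s}} .
\ee
By the mean value theorem $\l_M=\inf_s[-\cE'(s)/2s]$. Therefore $\l_M^{-2}=16\max_{s<t}s^2(t-s)/\G'(t)$. The maximum in $s$ is at $s=2t/3$, and this gives \eqref{eq:AM}.

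The constant $A_M^\RS$ is the value at $t=1$. Since $\ln(\G'(t)/t^3)$ is strictly convex in $\ln t$, the maximum is at $t=1$ exactly when $\G''(1)\le3\G'(1)$.

Finally, \eqref{eq:slope} gives $-\cE'\le-(\cE^\RS)'$. The inequality is strict for $s<1-\G'(1)/\G''(1)$, and this number is positive. So $\cE(0)-\cE(s)<\cE^\RS(0)-\cE^\RS(s)$ for all $s>0$. The infimum defining $\l_F^\RS$ is attained, at $s=8/9$, and so $\l_F<\l_F^\RS$.
\end{proof}

\subsection{Zero temperature limit}

At $T=0$ we have $r=m_*=\sqrt{2/\pi}$, $\g=1/(12\pi)$ and $\G'(q)=4\pi^{-2}\arcsin q$. With $t=\sin\theta$, the relation $t=t(s)$ becomes $s=\sin\theta-\theta\cos\theta$. For the patterns of \cite{BGST}, where $\k=2$, we obtain
\begin{align}
A_M&=\frac4{243}\max_{0<\theta\le\pi/2}\frac{\sin^3\theta}\theta\approx0.01134,& A_M^\RS&=\frac8{243\pi}\approx0.01048,\label{eq:T0}\\
A_F&=\frac1{144}\max_{0<\theta\le\pi/2}\frac{(\sin\theta-\theta\cos\theta)^4}{\big(\int_0^\theta\sqrt{\cos\vartheta}\,d\vartheta-\theta\sqrt{\cos\theta}\big)^2}\approx0.0071,& A_F^\RS&=\frac{128}{6561\pi}\approx0.0062 .
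\end{align}
The maximiser in \eqref{eq:T0} solves $\tan\theta=3\theta$, so $\theta\approx1.324$. The RSB correction to the capacity is about $8\%$. For Boolean patterns the numerical estimate of the same correction is about $0.2\%$ \cite{AF}.

The value $A_M^\RS$ is indeed the one predicted in \cite{BGST}. Their zero temperature equation can be written as
\[
\a=\Big(\d\operatorname{erf}(\d x)-\frac2{\sqrt\pi}\d^2xe^{-\d^2x^2}\Big)^2\Big(\frac1{2x^2}-1+\d^2\Big)=\frac{16\,\d^8}{9\pi}\Big(\frac{x^4}2-x^6+o(1)\Big).
\]
The maximum is at $x^2=1/3$ and equals $8\d^8/(243\pi)$ to leading order. So that equation has the right exponent and the wrong constant.

We also note the case $\d=0$ of \eqref{eq:free}. The ground state energy per spin of the Hopfield model with Gaussian patterns is
\[
-\frac1\pi-\frac{2\sqrt\a}\pi\int_0^1(1-q^2)^{-1/4}\,dq+o(\sqrt\a).
\]

\subsection{One Boolean layer: absence of reentrance}

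Let $\O_\s=0$, $\O_\t=1$ and $\k>0$. For $T\in(0,1)$ the radius solves $T=\sqrt{2/\pi}\,\E(r^2+V)^{-1/2}$, so $r$ decreases from $\infty$ to $0$ as $T$ increases. By \eqref{eq:explicit} and \eqref{eq:AM},
\be\label{eq:AT}
A_M(T)=\frac{\k^2}{243}\max_{0<t\le1}\frac{t^3(\E a^3)^2}{\E\arcsin(taa')},\qquad a=(1+V/r^2)^{-1/2}.
\ee
This formula also holds at $T=0$, with $a=1$, and it is continuous on $[0,1)$.

\begin{theorem}\label{th:mono}
The function $A_M$ is strictly decreasing on $[0,1)$, whereas $A_M^\RS(T)>A_M^\RS(0)$ for all small $T>0$. There is $T_R\in(0,1)$ such that $A_M(T)=A_M^\RS(T)$ for $T\ge T_R$ and $A_M(T)>A_M^\RS(T)$ for $T<T_R$.
\end{theorem}

Thus the RS theory wrongly predicts that a little thermal noise increases the capacity. The proof compares two laws whose densities cross twice, in the manner of \cite{KN}.

\begin{proof}
Write $\arcsin y=\sum_nc_ny^n$, where $n$ is odd and $c_n>0$. Put $a_n=\E a^n$ and $d_n=r\partial_r\ln a_n$, so that $0<d_n\le n$. Then
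\[
\frac{\k^2}{243A_M}=\min_{0<t\le1}Q(r,t),\qquad Q(r,t)=\sum_nc_n\frac{a_n^2}{a_3^2}\,t^{n-3}.
\]
Let $\pi_n$ be the probability weights proportional to the terms of $Q$. For $T>0$ we have $\G''(1)<\infty$, so $\sum nc_na_n^2$ converges locally uniformly in $r$ and we may differentiate term by term:
\[
t\partial_t\ln Q=\sum_n\pi_nn-3,\qquad r\partial_r\ln Q=2\Big(\sum_n\pi_nd_n-d_3\Big).
\]
At the minimising $t$ the first expression is at most zero. We show that the second is then negative.

Let $\psi(z)=\E e^{-Vz/2}=\prod_j(1+z/4j^2)^{-1}$. Then $a_n=\E\psi(\chi_n^2/r^2)$, where $\chi_n^2$ is a chi-square variable with $n$ degrees of freedom. Let $P_n$ be the law on $(0,\infty)$ with density proportional to $z^{n/2-1}e^{-r^2z/2}\psi(z)$, and let $\E_n$ be its expectation. We can differentiate $a_n$ either inside $\psi$ or inside the density of $\chi_n^2/r^2$. The two results are
\[
d_n=\E_nh(z)=n-r^2\E_nz,\qquad h(z)=\sum_{j\ge1}\frac{2z}{z+4j^2}.
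\]
So the variable $y=r^2z+h(z)$ has $\E_ny=n$. Since $h$ is increasing and strictly concave in $z$, it is also increasing and strictly concave as a function of $y$.

The density $D$ of $\sum_n\pi_nP_n$ with respect to $P_3$ is a positive combination of $z^{-1},1,z,z^2,\dots$. It is therefore strictly convex, it diverges at $0$ and at $\infty$, and $\E_3D=1$. Hence $D<1$ exactly on an interval $(z_1,z_2)$ with $0<z_1<z_2<\infty$. Let $\Lambda(y)$ be the affine function that agrees with $h$ at $z_1$ and $z_2$. Its slope $\Lambda'$ is positive, and $(D-1)(h-\Lambda)<0$ except at these two points. Consequently
\[
\sum_n\pi_nd_n-d_3=\E_3[(D-1)h]<\E_3[(D-1)\Lambda]=\Lambda'\Big(\sum_n\pi_nn-3\Big)\le0 .
\]
The continuous function $\min_tQ(r,t)$ thus has a negative upper right derivative at every $r$. It is strictly decreasing in $r$, and so $A_M$ is strictly decreasing in $T$.

Next, $A_M^\RS$ is proportional to $a_3^2/\E\arcsin(aa')$. As $r\to\infty$ we have $a_3=1-O(r^{-2})$, while
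\[
\frac\pi2-\E\arcsin(aa')\ge\E\arccos a=\E\arctan\frac{\sqrt V}r\ge\frac cr .
\]
This proves the reentrance of the RS line.

Finally, the laws $P_n$ increase with $n$ in the likelihood ratio order, so $d_n$ is strictly increasing in $n$. Therefore at $t=1$ the mean $\sum\pi_nn=\G''(1)/\G'(1)$ is strictly increasing in $r$. It equals $r^2\E\cosh^{-4}(rZ)/\E\tanh^2(rZ)$, which goes from $1$ to $\infty$. So it crosses the value $3$ exactly once, and Theorem \ref{th:exact} gives $T_R$.
\end{proof}

\section{Conclusions and outlooks}

We have proved that the RBMs of \cite{BGST} retrieve at extensive load for every non-Gaussian law in their family of weights. We have also found both retrieval lines to leading order near the Gaussian limit. There the network behaves as a spherical spin glass, in which the fourth cumulant of the weights favours the coordinate axes. The RS theory gives the right scale $\d^8$. In the explicit case it underestimates the equilibrium line at all temperatures and the capacity at low temperatures, and its reentrance is spurious.

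The sharp results are asymptotic. They resolve barriers of order $N\sqrt\a$ and magnetisations of order one as $\a,\d\to0$. They do not give the capacity at a fixed $\d$, and in particular they do not settle the reentrance for Boolean patterns. For $\O_\t<1$ and $T>0$ the thresholds are sharp, but we have no closed form for $\cE$. The spherically constrained models of \cite{BGST} are not treated here.

\appendix

\section{Derivation of Theorem \ref{th:ldp}}\label{app:ldp}

We work in the scaling limit, so that $\d\le C\a^{1/8}$. Constants may now depend on the limit of $\d^4/\sqrt\a$. Write $\hat x=x/|x|$, $H=H_0$ and
\be\label{eq:K}
\Sigma=\big\{x:\ \big||x|-r\big|\le\a^{1/8}\big\},\qquad K_\l(y)=H(y)+\frac{b\|y\|_1}{\sqrt p}+\l\|y\|_4^4\quad(y\in S^{p-1}).
\ee
Convexity of $\G$ gives $\E(H(y)-H(y'))^2\le\G'(1)|y-y'|^2/p$. By Dudley's entropy bound \cite[Ch.~13]{BLM}, uniformly in $p$,
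\be\label{eq:mod}
\E\sup_{|y-y'|\le\eta}|H(y)-H(y')|\le C\eta\sqrt{\ln(e/\eta)},\qquad 0<\eta\le1 .
\ee

We first replace the fluctuation $X$ of \eqref{eq:split} by the Gaussian field $H$.

\begin{lemma}\label{l:lind}
For large $N$, every non-empty $A\subset\Sigma$ and every bounded function $v$ on $A$,
\[
\Big|\E\sup_{x\in A}\big[v(x)+X(x)\big]-\E\sup_{x\in A}\big[v(x)+H(\hat x)\big]\Big|\le C\a^{1/16}\ln(1/\a).
\]
\end{lemma}

\begin{proof}
Partition $A$ into at most $(C/\a)^p$ cells of diameter at most $\a$. Choose a point $x_j$ in each cell, and let $v_j$ be the supremum of $v$ on that cell. The Lipschitz constant of $X$ on $\cB$ has mean at most $C/\sqrt\a$. Together with \eqref{eq:mod}, this shows that replacing the two suprema by maxima over $j$ costs at most $C\sqrt\a$.

Let $\theta=\a^{-1/16}$. Replacing $\max_j(\cdot)$ by $(\theta p)^{-1}\ln\sum_je^{\theta p(\cdot)}$ costs at most $\theta^{-1}\ln(C/\a)$.

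The vector $(X(x_j))_j$ is $(Np)^{-1/2}$ times the sum of $N$ independent copies of $Y_j=u(\xi_1\cdot x_j)-M(x_j)$. The vector $(H(\hat x_j))_j$ has the same form, with centred Gaussian summands $Y'_j$ of covariance $\G(\hat x_j\cdot\hat x_k)$. If $g_1$ is the Gaussian part of $\xi_1$, this is also the covariance of the variables $u(r\,g_1\cdot\hat x_j)$. The $L^4$ norm of $\xi_1\cdot x_j-r\,g_1\cdot\hat x_j$ is at most $C\a^{1/8}$, and $|u'(h)|\le1+|h|$. So the covariances of $Y$ and $Y'$ differ by at most $C\a^{1/8}$ in each entry.

We exchange the $N$ summands one at a time. Put $\vartheta=\theta\sqrt{p/N}$, which is small. One exchange alters the expectation by
\[
(\theta p)^{-1}\,\E\big[\ln\langle e^{\vartheta Y}\rangle-\ln\langle e^{\vartheta Y'}\rangle\big],
\]
where $\langle\cdot\rangle$ is an average over $j$ whose weights are independent of $Y$ and $Y'$. Expand in $\vartheta$. The first-order terms have mean zero, and the means of the second-order terms differ by at most $C\vartheta^2\a^{1/8}$. By Jensen's inequality, for $0\le t\le\vartheta$,
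\[
\Big|\frac{d^3}{dt^3}\ln\langle e^{tY}\rangle\Big|\le8\,\langle|Y|^3e^{tY}\rangle\,\langle e^{-tY}\rangle .
\]
The right side has bounded mean, because $|Y_j|\le C+C(\xi_1\cdot x_j)^2$ and $\xi_1\cdot x_j$ is uniformly sub-Gaussian. The same holds for $Y'$. The total cost of the exchanges is therefore at most
\[
CN(\theta p)^{-1}\big(\vartheta^2\a^{1/8}+\vartheta^3\big)\le C\big(\a^{1/16}+\a^{3/8}\big).\qedhere
\]
\end{proof}

Next we take into account the mean $M$.

\begin{lemma}\label{l:red}
W.h.p.\ $\Phi\le w(r^2)-c\a^{1/4}$ outside $\Sigma$. For any deterministic non-empty sets $D=D_p\subset S^{p-1}$,
\[
\Lim\Big[\a^{-1/2}\Big(\sup_{x\in\Sigma,\ \hat x\in D}\Phi(x)-w(r^2)\Big)-\E\sup_DK_\l\Big]=0 .
\]
\end{lemma}

\begin{proof}
Let $r/2\le|x|\le R$ and $\bar u(h)=\E u(h+\sqrt{1-\d^2}\,|x|Z)$. By \eqref{eq:mix} this function is even, and its sixth derivative is uniformly bounded. With $S=\sum_\mu\zeta_\mu x_\mu$ we have $M(x)=\E\bar u(\d S)$ and $\E u(|x|Z)=\E\bar u(\d|x|Z')$. Moreover $\E S^2=|x|^2$, $\E S^4=3|x|^4-\k\|x\|_4^4$ and $\E S^6\le C$. Taylor's formula gives
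\be\label{eq:mean}
M(x)=\E u(|x|Z)-\frac{\k\d^4}{24}\,\bar u''''(0)\,\|x\|_4^4+O(\d^6).
\ee
For $|x|<r/2$ we only need $M(x)=\E u(|x|Z)+O(\d)$, which follows from $|u'(h)|\le1+|h|$. These two estimates, Lemma \ref{l:fluct}, \eqref{eq:coer} and the strong concavity of $w$ prove the first claim.

On $\Sigma$ we have $-|x|^4\bar u''''(0)/24\to\g$ uniformly. Hence, uniformly on $\Sigma$,
\[
\Phi(x)=w(|x|^2)+\sqrt{\frac pN}\Big[X(x)+\frac{b\|\hat x\|_1}{\sqrt p}+\l\|\hat x\|_4^4+o(1)\Big],
\]
where the $o(1)$ is deterministic and vanishes in the scaling limit. We apply Lemmas \ref{l:fluct} and \ref{l:lind} with
\[
v(x)=\sqrt{\frac Np}\,\big(w(|x|^2)-w(r^2)\big)+\frac{b\|\hat x\|_1}{\sqrt p}+\l\|\hat x\|_4^4 .
\]
In the Gaussian problem the optimal radius is $r$, so the supremum there is $\sup_DK_\l$.
\end{proof}

It remains to maximise $K_\l$ with the first $\ell$ coordinates fixed. We claim that
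\be\label{eq:fibre}
\lim_{p\to\infty}\E\sup_{|z|\le1}\Big|\max_{(y_1,\dots,y_\ell)=z}K_\l(y)-\Psi(z)\Big|=0 .
\ee
We use the errors $\Delta_n$ of Lemma \ref{l:band}. Given $y$ with first coordinates $z$, let $t$ be the sum of the $n$ largest squares among its other coordinates. Then
\be\label{eq:two}
\|z\|_4^4\le\|y\|_4^4\le\|z\|_4^4+t^2+1/n,\qquad K_0(y)\le\cE(|z|^2+t)+\Delta_{\ell+n}.
\ee
Since $\cE$ is decreasing, this gives $K_\l(y)\le\Psi(z)+\l_+/n+\Delta_{\ell+n}$ for either sign of $\l$.

For the lower bound with $\l\ge0$, fix also $y_{\ell+1}=\sqrt{t_*}$, where $t_*$ is optimal in \eqref{eq:Psi}. The maximum is then at least $\Psi(z)-\Delta_{\ell+1}$. For $\l<0$, let $y$ maximise $K_0$ at the given $z$, so that $K_0(y)\ge\cE(|z|^2)-\Delta_\ell$. By \eqref{eq:two} and Lemma \ref{l:E} we get $t\le C(\Delta_\ell+\Delta_{\ell+n})$. Hence $K_\l(y)\ge\Psi(z)-C(\Delta_\ell+\Delta_{\ell+n}+1/n)$. Letting $p\to\infty$ and then $n\to\infty$ proves \eqref{eq:fibre}.

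We can now conclude. Since $\max\Psi=\Psi(0)=\max U$, Lemma \ref{l:red} with $D=S^{p-1}$ gives
\be\label{eq:Phistar}
\Lim\ \a^{-1/2}\big(\Phi^*-w(r^2)\big)=\max U .
\ee
As $\epsilon_\a=o(\sqrt\a)$, Lemma \ref{l:lap} yields \eqref{eq:free}.

For a closed set $F$, apply \eqref{eq:up} with a fixed $\eta$ to $A=\{x:(x_1,\dots,x_\ell)/r\in F\}$. If $x\in A^\eta\cap\Sigma$ and $\a$ is small, then $(\hat x_1,\dots,\hat x_\ell)\in F^{2\eta/r}$. By Lemma \ref{l:red}, \eqref{eq:fibre} and \eqref{eq:Phistar},
\[
\Limsup\ \a^{-1/2}L_N(\hat m\in F)\le-\inf_{F^{2\eta/r}}J .
\]
Since $J$ is continuous on the compact ball and infinite outside it, we may let $\eta\to0$.

For an open set $O$, take $z\in O$ with $|z|\le1$ and let $D=\{y:(y_1,\dots,y_\ell)=z\}$. The same three results provide, for any $\epsilon>0$ and w.h.p., a point $x_0\in\Sigma$ with $\hat x_0\in D$ and $\Phi(x_0)\ge\Phi^*-(J(z)+\epsilon)\sqrt\a$. For a small fixed $\eta$, the event $\|Bm-x_0\|_\infty\le\eta$ implies $\hat m\in O$. So \eqref{eq:low} gives the lower bound in \eqref{eq:ldp}. \qed

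\section{Ground states of the spherical model}\label{app:sph}

Let $\cE_p(s)$ be the expectation in \eqref{eq:E}. We use the Sudakov--Fernique inequality in the following form \cite[Thm.~2.2.3]{AT}: of two Gaussian processes with the same mean function, the one with the larger variances of increments has the larger expected supremum. Comparison with a linear field gives $\E\max H_s\le\sqrt{\G'(1)}$.

\begin{lemma}\label{l:E}
The limit \eqref{eq:E} exists and is continuous in $s$. Moreover $\cE(s)-\cE(s')\ge c(s'-s)$ for $s<s'$.
\end{lemma}

\begin{lemma}\label{l:band}
For fixed $n$ let $\Delta_n=\sup\big|\max_{y_I=z}K_0(y)-\cE(|z|^2)\big|$, where the supremum is over all sets $I$ of $n$ indices and all $z$ in the unit ball of $\R^I$. Then $\E\Delta_n\to0$ as $p\to\infty$.
\end{lemma}

\begin{proof}[Proof of Lemmas \ref{l:E} and \ref{l:band}]
Existence follows from superadditivity, as in \cite{GT}. For $p=p_1+p_2$ restrict the maximum to the points $y=(\sqrt{p_1/p}\,y_1,\sqrt{p_2/p}\,y_2)$, where $y_1,y_2$ are unit vectors. The function $\G$ is convex on $[-1,1]$. So on this set the covariance of $pH_s$ is at most that of the sum of two independent fields $p_1H_s(y_1)$ and $p_2H_s(y_2)$, with equality on the diagonal. The $\ell^1$ term is additive. Hence $p\,\cE_p\ge p_1\cE_{p_1}+p_2\cE_{p_2}$, and the bounded sequence $\cE_p(s)$ converges.

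Fix $I$ and $z$, and let $s=|z|^2$. The points with $y_I=z$ are $y=(z,\sqrt{1-s}\,y')$ with $y'\in S^{p-n-1}$. On them $H$ has covariance $p^{-1}\G(s+(1-s)\,y'\cdot y'')$. Hence the maximum of $K_0$ has mean $\cE_{p-n}(s)+o(1)$. By Gaussian concentration it deviates from its mean by more than $\epsilon$ with probability at most $2e^{-cp\epsilon^2}$.

The map $(z,y')\mapsto y$ is uniformly continuous, uniformly in $p$ and $I$. So \eqref{eq:mod} shows that $\cE$ is continuous, and it reduces the supremum over $z$ to a finite net that does not depend on $p$. A union bound over this net and over the at most $p^n$ sets $I$ proves Lemma \ref{l:band}.

It remains to bound the decrements of $\cE$. If $b=0$, then \eqref{eq:slope} gives $-\cE'\ge\frac12\sqrt{\G''(0)}>0$. The proof of \eqref{eq:Eexp} below does not use this bound. If $b>0$, restrict the maximum in $\cE_p(s)$ to the points
\[
y=\frac{\big(\sqrt{s'-s}\,y_1,\ \sqrt{1-s'}\,y_2\big)}{\sqrt{1-s}},\qquad y_1=p_1^{-1/2}(1,\dots,1),\quad y_2\in S^{p_2-1}.
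\]
This gives $\cE_p(s)\ge\sqrt{p_2/p}\,\cE_{p_2}(s')+b\sqrt{(s'-s)p_1/p}$. Optimising the limit of $p_1/p$, we get $\cE(s)^2\ge\cE(s')^2+b^2(s'-s)$. The claim follows because $\cE$ is bounded and non-negative.
\end{proof}

We close with the proof of \eqref{eq:Eexp}, for $b=0$. We use the following result \cite[Thm.~1]{CS}; see also \cite{JT}. Let $\nu$ be a polynomial with non-negative coefficients and with $\nu(0)=\nu'(0)=0$. For the centred Gaussian field on $S^{p-1}$ with covariance $\nu(y\cdot y')/p$, in an external field of strength $h$, the expected maximum converges to
\be\label{eq:CS}
\frac12\inf_\varphi\Big[h^2\varphi(0)+\int_0^1\Big(\nu''\varphi+\frac1\varphi\Big)dq\Big].
\ee
The infimum is over continuous, positive, non-increasing, concave functions on $[0,1]$. In the notation of \cite{CS}, $\varphi(q)=L-\int_0^q\a$. Replica symmetry corresponds to constant $\varphi$. The minimisation below follows \cite[Props.~1 and 2]{CS}. We give it in full because the series $\G$ has radius of convergence only one.

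Let $0<s<1$, and let $\G_n$ be the Taylor polynomial of $\G$ of degree $n$. Replacing $\G$ by $\G_n$ changes $\cE_p(s)$ by at most $\sqrt{\G'(1)-\G_n'(1)}$, which tends to zero. Expand $\G_n(s+(1-s)q)$ in $q$. The constant term does not affect the expected maximum. By rotation invariance, the linear term acts as an external field with $h^2=(1-s)\G_n'(s)$. After a linear change of $q$ and of $\varphi$, \eqref{eq:CS} gives
\[
\cE(s)=\lim_{n\to\infty}\inf_\varphi\mathcal Q_n(\varphi),\qquad \mathcal Q_n(\varphi)=\frac12\Big[\G_n'(s)\varphi(s)+\int_s^1\Big(\G_n''\varphi+\frac1\varphi\Big)dq\Big],
\]
where $\varphi$ is now defined on $[s,1]$.

For the upper bound we check that $(\G'')^{-1/2}$ is concave. By \eqref{eq:explicit}, $\G''$ is a positive mixture of the functions $f_k^{-2}$, where $f_k(q)=(1-k^2q^2)^{1/4}$ and $k\in[0,1]$. Each $f_k$ is concave on $[0,1]$. By the reverse Minkowski inequality, the map $(f_k)\mapsto(\int f_k^{-2})^{-1/2}$ is concave and increasing. So $(\G'')^{-1/2}$ is concave.

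Let $t=t(s)$ and $\varphi=\min\{\sqrt{(t-s)/\G'(t)},\,(\G'')^{-1/2}\}$. This function is constant on $[s,t]$ and equals $(\G'')^{-1/2}$ on $(t,1]$. For every $\epsilon>0$ the function $\varphi+\epsilon$ is admissible. Inserting it in $\mathcal Q_n$, using $\G_n'\le\G'$ and $\G_n''\le\G''$, and letting $\epsilon\to0$, we obtain the upper bound in \eqref{eq:Eexp}.

For the lower bound fix $t_0\in(s,t)$ and put $\Theta=\G_n'(t_0)/(t_0-s)$. For large $n$ we have $\Theta\ge\G_n''$ on $[s,t_0]$. Every admissible $\varphi$ satisfies $1/\varphi\ge2\sqrt\Theta-\Theta\varphi$ and $\varphi\le\varphi(s)$. Hence
\[
\G_n'(s)\varphi(s)+\int_s^{t_0}\Big(\G_n''\varphi+\frac1\varphi\Big)dq\ \ge\ \varphi(s)\big[\G_n'(t_0)-\Theta(t_0-s)\big]+2\sqrt\Theta\,(t_0-s)=2\sqrt{(t_0-s)\G_n'(t_0)} .
\]
On $[t_0,1]$ we use $\G_n''\varphi+1/\varphi\ge2\sqrt{\G_n''}$. Letting $n\to\infty$ and then $t_0\uparrow t$ proves \eqref{eq:Eexp} for $0<s<1$. The endpoints follow by continuity. \qed

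\end{document}
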